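\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\Std}{\mathsf{Set}_{\mathsf{ex}}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\CAT}{\mathcal{C}\mathit{AT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Homcc}{\mathsf{Hom}_{\mathsf{cc}}}
\newcommand{\tot}{\mathord{\textstyle\int}}
\DeclareMathOperator{\el}{el}

\title{The derivator of setoids via graphs of elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shulman showed, without choice or excluded middle, that setoids form a derivator, and that it is the free cocompletion of a point among the left derivators that are local for it. We give a short, self-contained proof.

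A coherent diagram of setoids has a graph of elements, and the diagram is the left Kan extension of the point from the free category on this graph. The same formula makes sense in any left derivator, and a single base change lemma gives it all the required properties. We need neither a strictification of diagrams nor a combinatorial description of the local equivalences. The proof also identifies the cocontinuous morphisms from setoids to an arbitrary left derivator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How does one tensor an object of a homotopy theory with a setoid? For spaces, the classical answer is due to Heller~\cite{Hel88} and Cisinski~\cite{Cis08}: present the space by a small category, and take the colimit of a constant diagram of that shape. This exhibits the derivator of spaces as the free cocompletion of a point.

Shulman~\cite{Shu21} proved a constructive, low-dimensional counterpart. Coherent diagrams of setoids form a strong distributive derivator $\Std$, and for every $\Std$-local left derivator $\D$, evaluation at the one-point setoid $*$ is an equivalence
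\[ \Homcc(\Std,\D)\simeq\D(\one). \]
This is his evidence that setoids are hard to avoid in constructive homotopy theory. The purpose of this paper is to give a simpler proof.

The difficulty is to extend an object $M\in\D(\one)$ to a cocontinuous morphism, since a coherent diagram $X$ of shape $A$ is functorial only up to witnesses that satisfy no equations. In~\cite[\S6]{Shu21}, $X$ is first replaced by a strict functor $A\to\Cat$. The replacement does not respect identities, composition, or equality of morphisms, so a path object and three homotopies are built to repair it. Three comparison functors, for the path object, for restriction, and for colimits, are then shown to be $\Std$-equivalences, each by exhibiting zigzags for a four-part combinatorial criterion.

We use two observations instead. The first is that although $X$ has no evident \emph{category} of elements, it has a \emph{graph} of elements $\el X$. Morphisms of coherent diagrams are homotopy classes of maps between these graphs, and graph maps compose strictly. So we let $p$ be the projection to $A$ from the free category on $\el X$, and put
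\[ X\otimes M=p_!(\text{the constant diagram at }M). \]
The second is that we need not compute with this formula in $\D$. By a transfer lemma (Lemma~\ref{lem:transfer}), a base change map between such Kan extensions is invertible for $M$ as soon as it is invertible for $*$. But $X\otimes *\cong X$ by the Yoneda lemma, and the identity of $\Std$ certainly preserves restrictions and left Kan extensions. Hence so does $-\otimes M$. The same lemma shows that homotopic graph maps have the same effect, and that $*\otimes M\cong M$.

This argument occupies \S\S\ref{sec:local}--\ref{sec:free}. Before it we give the definitions and verify that $\Std$ is a derivator, so that no result of~\cite{Shu21} is assumed. In \S\ref{sec:other} we recover the criterion from which Shulman obtains his other free cocompletions.

Several ingredients come from earlier work. The notions of coherent diagram, constructive derivator and local derivator are Shulman's. So, in substance, are the constructions of \S\ref{sec:setoids} and the uniqueness step that ends the proof of Theorem~\ref{thm:main}. Letting small categories act on a derivator through constant diagrams goes back to Heller and Grothendieck~\cite{Hel88,Gro90}; see also H\"ormann's proof of the classical universal property~\cite[\S7]{Hor21}. The transfer lemma is a version, for a single constant coefficient, of the comma category argument by which exactness of a square depends only on a class of weak equivalences; see Maltsiniotis~\cite{Mal11}. Finally, Henry~\cite[\S4.1]{Hen20} treats individual setoids as the fibrant objects among graphs, and our graphs of elements carry this viewpoint over a base category.

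\subsection*{Background theory}
As in~\cite{Shu21}, the ambient set theory is constructive, with effective quotients and a universe of small sets. Choice and excluded middle are not used. We take for granted elementary category theory, including the compatibility of mates with pasting~\cite{KS74} and the correspondence between pseudonatural transformations of indexed categories and cartesian functors~\cite[Expos\'e VI]{Gro71}.

\section{Setoids and graphs}\label{sec:graphs}

A \textbf{setoid} consists of a set of elements, a set of \textbf{witnesses} of $x\sim x'$ for each pair of elements, and operations of reflexivity, symmetry and transitivity on witnesses, subject to no equations. These are the pseudo-equivalence relations in sets, the objects of the free exact completion~\cite{CM82}.

When we assert a family of relations $x\sim x'$, or an implication between such relations, we always mean that a \emph{function} supplying the witnesses is given. Each chain of $\sim$ signs below is a recipe for such a function.

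\begin{defn}[{\cite[\S2]{Shu21}}]
A \textbf{coherent diagram} $X$ on a small category $A$ has a setoid $X_a$ for each object $a$, and a function $x\mapsto\alpha x$ from $X_a$ to $X_{a'}$ for each $\alpha:a\to a'$, with
\[ x\sim x'\Rightarrow\alpha x\sim\alpha x',\qquad x\sim 1x,\qquad \alpha'(\alpha x)\sim(\alpha'\alpha)x. \]
A \textbf{representative} $f:X\to Y$ is a family of functions $X_a\to Y_a$ with
\[ x\sim x'\Rightarrow fx\sim fx',\qquad \alpha(fx)\sim f(\alpha x). \]
Two representatives are equivalent if there exists a family of witnesses $fx\sim gx$. Coherent diagrams and equivalence classes of representatives form a category $\Std(A)$.
\end{defn}

A functor $u:A\to B$ acts by reindexing, $(u^*Y)_a=Y_{ua}$, and a transformation $\mu:u\Rightarrow v$ induces the morphism $y\mapsto\mu_ay$ from $u^*Y$ to $v^*Y$. The displayed relations make this strictly 2-functorial. We write $*$ for the terminal diagram of any shape, which has one element and one witness at each object.

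By a \textbf{graph over $A$} we mean a directed multigraph $G$ with a map to the underlying graph of $A$. Equivalently, we are given a functor $FG\to A$, where $FG$ is the free category of finite paths in $G$.

\begin{defn}
The \textbf{graph of elements} of $X\in\Std(A)$ is the graph $\el X$ over $A$ whose vertices over $a$ are the elements of $X_a$, and whose edges $x\to x'$ over $\alpha$ are the witnesses of $\alpha x\sim x'$.

Let $G$ be a graph over $A$, let $u:A\to B$, and let $Y\in\Std(B)$. Two graph maps $f,g:G\to\el Y$ over $u$ are \textbf{homotopic} if there exists a family of witnesses $fx\sim gx$, indexed by the vertices of $G$. We write $[G,Y]_u$ for the set of homotopy classes, omitting $u$ when it is an identity.
\end{defn}

Since $\el(u^*Y)$ is the pullback of $\el Y$ along $u$, we have $[G,Y]_u=[G,u^*Y]$.

\begin{lem}\label{lem:el}
For $X,Y\in\Std(A)$ and a graph $G$ over $A$ with projection $p:FG\to A$, there are bijections
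\[ \Std(A)(X,Y)\cong[\el X,Y],\qquad \Std(FG)(*,p^*Y)\cong[G,Y] \]
that leave the underlying functions on vertices unchanged.
\end{lem}
\begin{proof}
A representative $f$ takes an edge $\alpha x\sim x'$ to an edge $\alpha(fx)\sim f(\alpha x)\sim fx'$. Conversely, let $f:\el X\to\el Y$ be a graph map over $A$. Applied to the edge $\alpha x\sim\alpha x$, it gives $\alpha(fx)\sim f(\alpha x)$. If $x\sim x'$, then applying it to the edge $1x\sim x\sim x'$ gives $fx\sim 1(fx)\sim fx'$. Equivalence and homotopy are the same condition on underlying functions, so we have the first bijection.

For $*\in\Std(FG)$, the graph $\el(*)$ is the underlying graph of $FG$, which has the same vertices as $G$. Thus the second bijection follows from the first, provided that each map $G\to\el Y$ over $A$ extends from edges to paths. It does so by recursion: for an empty path use $1y\sim y$, and from $\alpha y\sim y'$ and $\alpha'y'\sim y''$ obtain $(\alpha'\alpha)y\sim\alpha'(\alpha y)\sim\alpha'y'\sim y''$.
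\end{proof}

Each class here is determined by the vertex function of any of its members. It follows that both bijections respect restriction and composition on either side, and that the first respects identities.

\section{Derivators}\label{sec:der}

We use the constructive axioms of~\cite[\S3]{Shu21}. Let $\one$ be the terminal category and $\two=(0\to1)$. A \textbf{prederivator} is a 2-functor $\D:\Cat^{\mathrm{op}}\to\CAT$ from small to large categories. For $u:A\to C$ and $v:B\to C$, the comma category $(u/v)$ has objects $(a,b,\gamma:ua\to vb)$; in the axioms below, $p$ and $q$ are its projections to $A$ and $B$.

\begin{defn}
A prederivator is a \textbf{left derivator} if it satisfies the following.
\begin{description}
\item[Der1] The functor $\D(\sum_{i\in I}A_i)\to\prod_{i\in I}\D(A_i)$ has a specified quasi-inverse whenever $I$ is projective, meaning that all surjections onto $I$ split.
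\item[Der2] Restriction along the inclusion $\iota:A_0\to A$ of the discrete category of objects reflects isomorphisms.
\item[Der3L] Every restriction functor $u^*$ comes with a left adjoint $u_!$.
\item[Der4L] When $B$ is discrete, the mate $q_!p^*\to v^*u_!$ is invertible.
\end{description}
It is a \textbf{derivator} if in addition every $u^*$ comes with a right adjoint $u_*$ (Der3R), and the mate $u^*v_*\to p_*q^*$ is invertible when $A$ is discrete (Der4R).

A derivator is \textbf{strong} if each $\D(A\times\two)\to\D(A)^{\two}$ is full and essentially surjective (Der5). It is \textbf{distributive} if the canonical map $(u\times1)_!(X\times Y)\to u_!X\times Y$ of external products is invertible for all $u:A\to B$, $X\in\D(A)$ and $Y\in\D(C)$.
\end{defn}

A \textbf{morphism} $H:\D\to\D'$ is a pseudonatural transformation. Between left derivators, it is \textbf{cocontinuous} if all the mates $u_!H\to Hu_!$ are invertible. Cocontinuous morphisms and modifications form a category $\Homcc(\D,\D')$.

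It is convenient to collect the categories $\D(A)$ into the Grothendieck construction $\tot\D\to\Cat$. Its objects over $A$ are those of $\D(A)$, and an arrow $N\to N'$ over $u$ is a morphism $\phi:N\to u^*N'$. This arrow is \textbf{cartesian} if $\phi$ is invertible. When $\D$ is a left derivator, it is \textbf{cocartesian} if the transpose $u_!N\to N'$ is invertible; equivalently, each arrow out of $N$ over a composite $vu$ factors through it by a unique arrow over $v$. Hence if $f$ is cocartesian, then $gf$ is cocartesian exactly when $g$ is. Over an identity functor, both conditions just mean invertibility.

\begin{lem}\label{lem:total}
Morphisms $\D\to\D'$ correspond to functors $\tot\D\to\tot\D'$ over $\Cat$ that preserve cartesian arrows, and modifications to natural transformations over $\Cat$. A morphism of left derivators is cocontinuous if and only if its functor preserves cocartesian arrows.
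\end{lem}
\begin{proof}
As for any indexed categories, such a functor amounts to functors $H:\D(A)\to\D'(A)$ and natural isomorphisms $\gamma_u:Hu^*\to u^*H$ compatible with identities and composites, and natural transformations over $\Cat$ are modifications. The image of the cocartesian arrow $N\to u_!N$ has as its transpose the mate $u_!HN\to Hu_!N$, which gives the last claim.

Since $\Cat$ is a 2-category, pseudonaturality also requires, for $\mu:u\Rightarrow v:A\to B$ and $N\in\D(B)$, the equation
\[ P(\mu,N):\qquad \gamma_v\circ H(\mu^*_N)=\mu^*_{HN}\circ\gamma_u\;:\;Hu^*N\to v^*HN. \]
We check that this is automatic. It holds when $\mu$ is an identity. Moreover $P(w\mu,N)$ is equivalent to $P(\mu,w^*N)$, as they differ by composition with the isomorphism $v^*\gamma_w$. Every $\mu$ has the form $w\theta$ for the universal $\theta:i_0\Rightarrow i_1:A\to A\times\two$, so we need only prove $P(\theta,Z)$.

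Let $\pi:A\times\two\to A$ be the projection. Since $\pi\theta$ is an identity, $P(\theta,\pi^*i_1^*Z)$ holds. The transformation $1\Rightarrow i_1\pi$ gives $z:Z\to\pi^*i_1^*Z$ with $i_1^*z=1$. By naturality, the two sides of $P(\theta,Z)$ agree after composition with $i_1^*Hz$. This map is isomorphic to $Hi_1^*z=1$, so it can be cancelled.
\end{proof}

\section{Kan extensions of setoids}\label{sec:setoids}

The usual formulas for set-valued diagrams work for setoids, as long as we record witnesses instead of imposing equations (cf.~\cite[\S\S2 and~4]{Shu21}). Only the first lemma of this section is needed for the universal property.

\begin{lem}\label{lem:left}
$\Std$ is a left derivator.
\end{lem}
\begin{proof}
The functor in (Der1) is bijective on objects. Projectivity of $I$ lets us choose a representative, or a family of witnesses, for each $i\in I$. So the functor is full and faithful, hence an isomorphism.

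For (Der2), let $f:X\to Y$ be a representative and let $g$ represent an inverse of $\iota^*f$, with witnesses $gfx\sim x$ and $fgy\sim y$. Then
\[ \alpha(gy)\sim gf(\alpha(gy))\sim g(\alpha(fgy))\sim g(\alpha y), \]
so $g$ also represents an inverse of $f$.

For (Der3L), let $u:A\to B$ and $X\in\Std(A)$. The elements of $(u_!X)_b$ are the triples $(a,x,\beta)$ with $x\in X_a$ and $\beta:ua\to b$. Each edge $x\to x'$ of $\el X$ over $\alpha:a\to a'$, together with an arrow $\beta:ua'\to b$, constitutes a \emph{link} from $(a,x,\beta\circ u\alpha)$ to $(a',x',\beta)$. The witnesses are the finite zigzags of links. Arrows of $B$ act strictly on elements and links by composition with $\beta$. The links with $\beta=1$ make $\eta x=(a,x,1)$ a map of graphs of elements, and so give a morphism $\eta:X\to u^*u_!X$.

Given a representative $f:X\to u^*Y$, put $\bar f(a,x,\beta)=\beta(fx)$. This respects links, and hence zigzags, because $(\beta\circ u\alpha)(fx)\sim\beta(f(\alpha x))\sim\beta(fx')$. It is a representative because $\delta(\beta(fx))\sim(\delta\beta)(fx)$, and we have $\bar f\eta x=1(fx)\sim fx$. If also $g\eta x\sim fx$, then
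\[ g(a,x,\beta)=g(\beta(\eta x))\sim\beta(g\eta x)\sim\bar f(a,x,\beta). \]
Thus $\eta$ is a universal arrow.

With these formulas, the mate in (Der4L) sends $((a,b,\gamma),x,1_b)$ to $(a,x,\gamma)$. As $B$ is discrete, this is a bijection from the elements of $(q_!p^*X)_b$ to those of $(u_!X)_{vb}$, under which the links correspond. So it is invertible by (Der2).
\end{proof}

\begin{thm}\label{thm:der}
The left derivator $\Std$ is a derivator, and is strong and distributive.
\end{thm}
\begin{proof}
An element $s$ of $(u_*X)_b$ is a family of elements $s(a,\beta)\in X_a$, indexed by $a\in A$ and $\beta:b\to ua$, together with witnesses $\alpha\,s(a,\beta)\sim s(a',u\alpha\circ\beta)$. A witness of $s\sim s'$ is a family $s(a,\beta)\sim s'(a,\beta)$. Arrows act by $(\delta s)(a,\beta)=s(a,\beta\delta)$, and the counit is $\varepsilon s=s(a,1)$. Given $f:u^*Y\to X$, put $(\bar fy)(a,\beta)=f(\beta y)$. The witnesses
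\[ \alpha f(\beta y)\sim f((u\alpha\circ\beta)y),\qquad f((\beta\delta)y)\sim f(\beta(\delta y)) \]
make $\bar fy$ an element and $\bar f$ natural; also $\bar f$ preserves $\sim$, and $\varepsilon\bar fy\sim fy$. If $\varepsilon gy\sim fy$ as well, then $(gy)(a,\beta)=\varepsilon(\beta(gy))\sim\varepsilon g(\beta y)\sim f(\beta y)$. This proves (Der3R). The mate in (Der4R) sends $s$ to a family with value $s(b,\gamma)$ at $((a,b,\gamma),1_a)$. Up to $\sim$, this is reindexing along the isomorphism $(a/p)\cong(ua/v)$, so it is invertible by (Der2).

For (Der5), a representative $f:X\to Y$ gives a diagram on $A\times\two$ with ends $X$ and $Y$, in which $(\alpha,0\to1)$ acts by $x\mapsto f(\alpha x)$. Its underlying arrow is the class of $f$. Given a morphism between the underlying arrows of two diagrams, choose representatives for its two components and a family of witnesses that the square commutes. These supply naturality witnesses for the arrows $(\alpha,1)$ and $(1,0\to1)$, hence for their composites, which proves fullness.

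Finally, products in $\Std(A)$ are formed by pairing elements and witnesses. The distributivity map at $(b,c)$ and a proposed inverse are
\begin{align*}
((a,c'),(x,y),(\beta,\gamma))&\mapsto((a,x,\beta),\gamma y),\\
((a,x,\beta),y)&\mapsto((a,c),(x,y),(\beta,1)).
\end{align*}
The second function preserves $\sim$ in each variable: a link over $\alpha$ gives a link over $(\alpha,1)$, and a witness $y\sim y'$ gives a link over $(1,1)$. One composite is related to the identity by $1y\sim y$, and the other by a link over $(1,\gamma)$. Now apply (Der2).
\end{proof}

\section{Locality and transfer}\label{sec:local}

\begin{defn}[{\cite[\S\S5--6]{Shu21}}]
Let $k:E'\to E$ and $q:E\to I$ be functors with $I$ discrete. Then $k$ is a \textbf{$\D$-equivalence over $I$} if
\[ k^*:\D(E)(q^*X,q^*Y)\to\D(E')(k^*q^*X,k^*q^*Y) \]
is bijective for all $X,Y\in\D(I)$. We call $\D$ \textbf{$\T$-local} if, over every $I$, all $\T$-equivalences are $\D$-equivalences. A derivator $\T$ is a \textbf{relative free cocompletion of a point} if evaluation at its terminal object is an equivalence $\Homcc(\T,\D)\to\D(\one)$ for each $\T$-local left derivator $\D$.
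\end{defn}

Let $\D$ be a left derivator and $M\in\D(\one)$, and write $M_E$ for the restriction of $M$ along $E\to\one$. For any functor $p:E\to A$ of small categories, define
\[ p\odot M=p_!M_E\in\D(A). \]
For a commutative square $\sigma$ as on the left, let $\sigma\odot M$ be the unique arrow over $u$ that makes the square on the right commute in $\tot\D$:
\begin{equation}\label{eq:square}
\begin{tikzcd}
E'\ar[r,"w"]\ar[d,"p'"'] & E\ar[d,"p"]\\
A'\ar[r,"u"'] & A
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
M_{E'}\ar[r,"\text{cart}"]\ar[d,"\text{cocart}"'] & M_E\ar[d,"\text{cocart}"]\\
p'\odot M\ar[r,"\sigma\odot M"'] & p\odot M.
\end{tikzcd}
\end{equation}
Explicitly, it is the mate $p'_!w^*M_E\to u^*p_!M_E$. We also denote it by $w\odot M$ when the rest of the square is understood. By uniqueness, $-\odot M$ is a functor $\Cat^{\two}\to\tot\D$, depending functorially on $M$. A cocontinuous morphism $H$ preserves the cartesian arrow $M_E\to M$ and the cocartesian arrow $M_E\to p\odot M$. So there is an isomorphism
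\begin{equation}\label{eq:pres}
H(p\odot M)\cong p\odot HM,
\end{equation}
natural in $p$ and $H$, again by uniqueness.

We will use locality one object at a time.

\begin{defn}
Let $\T$ and $\D$ be left derivators and $t\in\T(\one)$. An object $M\in\D(\one)$ is \textbf{$t$-local} if, for every functor $k$ over a discrete category, $k\odot M$ is invertible whenever $k\odot t$ is.
\end{defn}

\begin{lem}[Transfer; cf.~\cite{Mal11}]\label{lem:transfer}
Let $M$ be $t$-local and let $\sigma$ be any commutative square in $\Cat$. If $\sigma\odot t$ is cartesian, so is $\sigma\odot M$. If $\sigma\odot t$ is cocartesian, so is $\sigma\odot M$.
\end{lem}
\begin{proof}
Label $\sigma$ as in~\eqref{eq:square}, and let $\iota:I\to A'$ be the inclusion of the objects. Write $q':(p'/\iota)\to I$ and $q:(p/u\iota)\to I$ for the projections. There is a functor over $I$
\[ k:(p'/\iota)\to(p/u\iota),\qquad (e,a,\alpha)\mapsto(we,a,u\alpha). \]
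The first comma square pasted with $\sigma$ equals the second comma square precomposed with $k$. Taking mates, we obtain a commutative square in $\D(I)$
\[
\begin{tikzcd}[column sep=huge]
q'\odot M\ar[r,"k\odot M"]\ar[d,"\cong"'] & q\odot M\ar[d,"\cong"]\\
\iota^*(p'\odot M)\ar[r,"\iota^*(\sigma\odot M)"'] & \iota^*u^*(p\odot M),
\end{tikzcd}
\]
whose vertical maps are invertible by (Der4L). By (Der2), therefore, $\sigma\odot M$ is cartesian if and only if $k\odot M$ is invertible. The same holds for $t$, with the same $k$. This proves the first claim.

For the second, factor $\sigma$ in $\Cat^{\two}$ as $p'\to up'\to p$, where the first square is the identity on $E'$ and the second, $\tau$, is the identity on $A$. The arrow $p'\odot M\to up'\odot M$ is cocartesian, since it is a map between two cocartesian arrows out of $M_{E'}$. Hence $\sigma\odot M$ is cocartesian if and only if $\tau\odot M$ is. As $\tau\odot M$ lies over an identity, this is the same as its being cartesian. The same holds for $t$, so we can apply the first claim to $\tau$.
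\end{proof}

\begin{lem}\label{lem:local}
If $\D$ is a $\Std$-local left derivator, then every $M\in\D(\one)$ is $*$-local.
\end{lem}
\begin{proof}
Let $k:E'\to E$ and $q:E\to I$ with $I$ discrete. In any left derivator, by adjointness and the Yoneda lemma, $k\odot M$ is invertible if and only if
\begin{equation}\label{eq:yon}
k^*:\D(E)(M_E,q^*N)\to\D(E')(M_{E'},k^*q^*N)
\end{equation}
is bijective for all $N\in\D(I)$. Since $M_E=q^*M_I$, this holds whenever $k$ is a $\D$-equivalence. So it is enough to show that $k$ is a $\Std$-equivalence when $k\odot *$ is invertible.

For $X,Y\in\Std(I)$, let $N_i$ be the setoid of functions $f:X_i\to Y_i$ equipped with an operation $x\sim x'\Rightarrow fx\sim fx'$; a witness of $f\sim g$ is a family $fx\sim gx$. Letting identities act trivially gives $N\in\Std(I)$. A representative $q^*X\to q^*Y$ consists of elements $f_e\in N_{qe}$ and, for each arrow $e\to e'$, witnesses $1(f_ex)\sim f_{e'}(1x)$. These can be converted to and from witnesses $f_e\sim f_{e'}$. Thus
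\[ \Std(E)(q^*X,q^*Y)\cong\Std(E)(*,q^*N), \]
naturally in $E$ over $I$. If $k\odot *$ is invertible, then $k^*$ is bijective on the right by~\eqref{eq:yon}, hence also on the left.
\end{proof}

\section{$\Std$ is freely generated by a point}\label{sec:free}

For a graph $G$ over $A$ with projection $p:FG\to A$, we abbreviate $p\odot M$ to $G\odot M$. This is functorial for graph maps $f$ lying over arbitrary functors, and we write $f\odot M$ for the induced arrow. By Lemma~\ref{lem:el}, the arrows $X\to Y$ over $u$ in $\tot\Std$ are the homotopy classes $[f]$ of graph maps $f:\el X\to\el Y$ over $u$, with identities and composition induced by those of graph maps.

\begin{lem}\label{lem:self}
Arrows $G\odot *\to Y$ over $u$ in $\tot\Std$ correspond to elements of $[G,Y]_u$, naturally in $G$ and $Y$. In particular, there are isomorphisms $\el X\odot *\cong X$ in $\Std(A)$ that identify $f\odot *$ with $[f]$ for every graph map $f:\el X\to\el Y$ over any functor.
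\end{lem}
\begin{proof}
For $u:A\to B$, adjointness and Lemma~\ref{lem:el} give
\[ \Std(A)(p_!*,u^*Y)\cong\Std(FG)(*,p^*u^*Y)\cong[G,Y]_u. \]
The first bijection is composition with the cocartesian arrow $*\to G\odot *$, so it is natural by~\eqref{eq:square}. The second is natural because it preserves vertex functions. When $G=\el X$, the last set consists of the arrows $X\to Y$ over $u$, and the Yoneda lemma applies.
\end{proof}

\begin{lem}\label{lem:htpy}
Let $M\in\D(\one)$ be $*$-local.
\begin{enumerate}
\item If a graph map $j:G\to G'$ over $A$ induces bijections $[G',Z]\to[G,Z]$ for all $Z\in\Std(A)$, then $j\odot M$ is invertible.
\item If $f,g:G\to\el Y$ are homotopic maps over $u:A\to B$, then $f\odot M=g\odot M$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), $j\odot *$ is invertible by Lemma~\ref{lem:self}, and we apply Lemma~\ref{lem:transfer}.

For (2), let $C$ be the graph over $A$ made of two copies $j_0,j_1:G\to C$ of $G$ and, for each vertex $x$, a new edge $j_0x\to j_1x$ over an identity. A map from $C$ to a graph of elements is a pair of maps $h_0,h_1$ from $G$ with witnesses $1(h_0x)\sim h_1x$. So a pair extends to $C$ exactly when it is homotopic. It follows that $j_0$ induces bijections $[C,Z]\to[G,Z]$, and $j_0\odot M$ is invertible by (1).

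Let $r:FC\to FG$ be the functor over $A$ that is the identity on both copies and sends the new edges to empty paths. Then $r\odot M$ is left inverse to both $j_0\odot M$ and $j_1\odot M$. Hence it is invertible, and $j_0\odot M=j_1\odot M$. Since $f=hj_0$ and $g=hj_1$ for some $h:C\to\el Y$ over $u$, the claim follows.
\end{proof}

\begin{thm}\label{thm:main}
For any left derivator $\D$, evaluation at $*$ is an equivalence from $\Homcc(\Std,\D)$ to the full subcategory of $*$-local objects in $\D(\one)$. In particular, if $\D$ is $\Std$-local, it is an equivalence
\[ \Homcc(\Std,\D)\simeq\D(\one), \]
so that $\Std$ is a relative free cocompletion of a point.
\end{thm}
\begin{proof}
If $H$ is cocontinuous, then $H(*)$ is $*$-local by~\eqref{eq:pres}. Conversely, for a $*$-local $M$, define
\[ X\otimes M=\el X\odot M,\qquad [f]\otimes M=f\odot M. \]
By Lemma~\ref{lem:htpy}(2) this is a well-defined functor $\tot\Std\to\tot\D$ over $\Cat$, and it depends functorially on $M$. If $[f]$ is cartesian or cocartesian, then so is $f\odot *$ by Lemma~\ref{lem:self}, and hence so is $f\odot M$ by Lemma~\ref{lem:transfer}. By Lemma~\ref{lem:total}, then, $-\otimes M$ is a cocontinuous morphism.

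We show that $M\mapsto(-\otimes M)$ is quasi-inverse to evaluation. Over $\one$, the graph $\el(*)$ has one vertex and one loop. The inclusion $\bullet\to\el(*)$ of the vertex satisfies the hypothesis of Lemma~\ref{lem:htpy}(1), because every vertex $z$ of a graph of elements has a loop $1z\sim z$. As $F\bullet=\one$, we get
\[ M\cong\bullet\odot M\cong *\otimes M, \]
naturally in $M$. On the other hand, for cocontinuous $H$, Lemma~\ref{lem:self} and~\eqref{eq:pres} give
\[ HX\cong H(\el X\odot *)\cong\el X\odot H(*)=X\otimes H(*), \]
naturally in $X\in\tot\Std$ and in $H$. The last assertion follows from Lemma~\ref{lem:local}.
\end{proof}

\section{Reflective localizations}\label{sec:other}

The other relative free cocompletions in~\cite[\S7]{Shu21}, including sets, equivalence relations and truth values, are obtained there from the following criterion. It too is a consequence of the transfer lemma.

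\begin{thm}
Let $\T$ be a distributive $\Std$-local derivator with terminal object $t$. Suppose that $L=(-\otimes t):\Std\to\T$ has a right adjoint morphism $R$ whose counit is invertible. Then $\T$ is a relative free cocompletion of a point.
\end{thm}
\begin{proof}
Let $q:E\to I$ with $I$ discrete, and let $X\in\T(I)$. Restrict the distributivity isomorphism $(q\times1)_!(t_E\times X)\cong q_!t_E\times X$ along the diagonal of $I$. By (Der4L), we find that the canonical map
\[ q_!q^*X\to(q\odot t)\times X \]
is invertible in $\T(I)$. It is natural in $E$ over $I$. So, by adjointness, a functor $k$ over $I$ is a $\T$-equivalence whenever $k\odot t$ is invertible.

Now let $\D$ be a $\T$-local left derivator. By the above and~\eqref{eq:yon}, every $M\in\D(\one)$ is $t$-local. Since $\D$ is also $\Std$-local, we have a morphism $H_MX=RX\otimes M$. Given a cocartesian arrow $f$ of $\tot\T$, let $g$ be a graph map representing $Rf$. Then $g\odot t=LRf\cong f$ is cocartesian, so $H_Mf=g\odot M$ is cocartesian by Lemma~\ref{lem:transfer}. Thus $H_M$ is cocontinuous. As $R$ preserves terminal objects, $H_Mt\cong M$, naturally in $M$. Finally, for any cocontinuous $H:\T\to\D$, the counit and~\eqref{eq:pres} give natural isomorphisms $HX\cong H(\el RX\odot t)\cong H_{Ht}X$.
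\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} uses only (Der2), (Der3L) and (Der4L) in the target, and the transfer lemma involves no assumption on dimension. What is special to setoids is Lemma~\ref{lem:el}: a morphism is determined by its values on vertices and constrained only by edges. To treat the higher-dimensional conjectures of~\cite[\S8]{Shu21} in this way, one would need a replacement for the graph of elements that also records higher cells. We do not address those conjectures here.

\begin{thebibliography}{Hen20}

\bibitem[CM82]{CM82}
A.~Carboni and R.~Celia Magno.
The free exact category on a left exact one.
\emph{J. Austral. Math. Soc. Ser. A}, 33:295--301, 1982.

\bibitem[Cis08]{Cis08}
D.-C. Cisinski.
Propri\'et\'es universelles et extensions de Kan d\'eriv\'ees.
\emph{Theory Appl. Categ.}, 20(17):605--649, 2008.

\bibitem[Gro71]{Gro71}
A.~Grothendieck.
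\emph{Rev\^etements \'etales et groupe fondamental (SGA~1)}.
Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Gro90]{Gro90}
A.~Grothendieck.
\emph{Les d\'erivateurs}.
Manuscript, c.~1990. Edited by M.~K\"unzer, J.~Malgoire and G.~Maltsiniotis.

\bibitem[Hel88]{Hel88}
A.~Heller.
Homotopy theories.
\emph{Mem. Amer. Math. Soc.}, 71(383), 1988.

\bibitem[Hen20]{Hen20}
S.~Henry.
Weak model categories in classical and constructive mathematics.
\emph{Theory Appl. Categ.}, 35, 2020. arXiv:1807.02650.

\bibitem[H\"or21]{Hor21}
F.~H\"ormann.
Higher stacks as diagrams.
arXiv:2105.08479, 2021.

\bibitem[KS74]{KS74}
G.~M. Kelly and R.~Street.
Review of the elements of 2-categories.
In \emph{Category Seminar}, Lecture Notes in Math. 420, pages 75--103. Springer, 1974.

\bibitem[Mal11]{Mal11}
G.~Maltsiniotis.
Carr\'es exacts homotopiques, et d\'erivateurs.
arXiv:1101.4144, 2011.

\bibitem[Shu21]{Shu21}
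M.~Shulman.
The derivator of setoids.
arXiv:2105.08152, 2021.

\end{thebibliography}

\end{document}
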